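# The Capacity of Blind Index Coding Is Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *blind index coding* (BIC) problem of Kao, Maddah-Ali and Avestimehr, a sender broadcasts over a noiseless binary link to users who hold random subsets of the bits of one another's messages. The sender knows only the probability with which each bit is held. We show that the capacity region of this problem cannot be computed. There is a single instance, with all probabilities equal to 0, 1/2 or 1, whose capacity region no algorithm approximates to arbitrary accuracy. Consequently, no computable family of outer bounds is tight. The main tool is a converse showing that a blind sender can minimize interference only by pairing individual bits according to a permutation. We use further users to impose equations on these permutations, and then apply the undecidability theorem behind the refutation of the Aldous–Lyons conjecture. The argument also covers linear codes and two-hop wireless erasure networks.

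## I. Introduction

A cache that stores passing traffic, or a radio that overhears its neighbors, ends up with a random part of messages meant for others. The server rarely knows which part. Kao, Maddah-Ali and Avestimehr [1] modeled this situation by the BIC problem, which extends index coding [2] to side information that the sender knows only statistically.

They found the capacity region for two users and for fully symmetric side information. They also gave a hybrid coding scheme for three users and a recursive outer bound for $K$ users, and they left the general problem open. Later work treated blind senders on two-user erasure channels [3].

One could hope to close the gap with a more elaborate formula, or with a hierarchy of converses that is tight in the limit. This paper therefore asks: *"Is there any procedure that determines the capacity of a BIC problem?"* We prove that there is none.

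Our first step is a structural converse. The hybrid codes of [1] XOR uncoded bits in pairs, so that a user who happens to know both bits can cancel them. We show that any code, linear or not, that meets the interference bound of [1] in the basic case must contain such a pairing. Our second step turns a system of equations on permutations into a BIC instance. Approximate solvability of such systems is undecidable by the work of Bowen, Chapman, Lubotzky and Vidick [4], [5], which builds on MIP\*=RE [6]. Our third step makes one instance serve for all Turing machines.

In summary, the contributions are:

1. A rigidity lemma for codes that minimize interference under random erasures.
2. An equivalence between achievability in BIC and approximate solvability of equations in permutations.
3. A fixed BIC instance whose capacity region is not computable.
4. The uncomputability of multiple-unicast capacity in two-hop wireless erasure networks.

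Section II gives the model and the main theorem, and Section III gives a motivating example. Sections IV and V prove the two directions of the equivalence. Section VI constructs the fixed instance. Section VII treats wireless networks, and Section VIII concludes.

## II. The Blind Index Coding Problem

We use the model of [1] without change.

*Network model.* There are $K$ users. User $i$ wants a message $w_i$ of $m_i$ bits, and all message bits are independent and uniform. The sender maps the messages to an $n$-bit word $x$, which every user receives.

*Side information model.* For $j\ne i$, each bit of $w_j$ is independently missing at User $i$ with probability $\mu_{ij}$, and is known otherwise. The user knows which bits it holds, and it holds none of $w_i$. The encoder may depend on $\mu$ but not on the erasure patterns.

*Capacity region.* A tuple $(r_1,\dots,r_K)$ is achievable if there are codes with $m_i/n\to r_i$ and vanishing error probability. The capacity region $\mathcal C$ is the closure of the set of achievable tuples. The symmetric capacity is the largest $r$ with $(r,\dots,r)\in\mathcal C$. We call $\mathcal C$ *computable* if some algorithm, given $\varepsilon>0$, outputs a rational polytope within Hausdorff distance $\varepsilon$ of it.

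**Theorem 1.** *There exist one BIC instance, with all $\mu_{ij}\in\{0,\frac12,1\}$, and an algorithm that maps each Turing machine $M$ to a positive rational tuple $r(M)$, with the following properties.*

- *If $M$ halts, then $r(M)\in\mathcal C$, and linear codes approach $r(M)$.*
- *If $M$ does not halt, then $r(M)\notin\mathcal C$.*

**Corollary 2.**

(a) *For this instance, no algorithm enumerates the rational tuples outside $\mathcal C$. In particular, no computable list of outer bounds describes $\mathcal C$. The region is not computable, and its volume is an uncomputable real number.*

(b) *No algorithm, given $K$, a matrix $\mu$ with entries in $\{0,\frac12,1\}$, and $\varepsilon>0$, finds the symmetric capacity to within $\varepsilon$.*

*Both statements also hold when only linear codes are allowed.*

*Remark 1.* For classic network and index coding, exact solvability and exact thresholds are known to be undecidable [7]–[10]. Such results are compatible with a computable capacity region. To our knowledge, approximation remains open in that setting.

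*Remark 2.* Uncomputability was recently proved for quantum capacity [11] and for Gaussian networks [12]. The latter paper also describes Peng's results on relay and one-sided interference channels, and a fixed deterministic interference channel with uncomputable sum capacity. The work [11] already draws on both [4] and the Friedgut–Kalai–Naor (FKN) theorem [13], as we do.

In BIC there is no channel law to design, since the link is noiseless and the only noise is the erasure of bits. Moreover, conditioning on the broadcast destroys the independence of the message bits. We therefore apply the FKN theorem to the erasure pattern instead of the data.

## III. Motivating Example

Take three users. Users 2 and 3 want $m$-bit messages and know every message but their own, while $\mu_{12}=\mu_{13}=\frac12$. Users 2 and 3 are both served by $z=w_2\oplus Uw_3$, for any invertible matrix $U$. Whatever User 1 cannot predict about $z$ is interference.

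If $U$ is a random matrix, the interference is $m-o(m)$ bits. If $U$ is a permutation matrix, User 1 knows both summands in a quarter of the positions, and the interference is $3m/4$ bits. By the outer bound of [1], no code does better. Thus User 1 pushes the sender toward a permutation, without saying which one.

The same effect can compare permutations. Let $X_1,X_2,X_3$ be independent strings indexed by a set $\Omega$, and let $f,g,h$ be permutations of $\Omega$. Consider the strings
$$X_1(\omega)\oplus X_3(f\omega)\qquad\text{and}\qquad X_1(\omega)\oplus X_2(g\omega)\oplus X_3(hg\omega).$$
Modulo $X_2$, they consist of the same bits exactly when $f=hg$. A user who knows $X_2$ and a random half of each string then sees a quarter of these bits twice. We will choose that user's rate so that it can be served only if this redundancy is present.

## IV. Achievability

We first define the equations to be encoded. Throughout, "almost all" means all but a vanishing fraction.

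**Definition 1 (Block system).** A block system consists of:

- positive rational weights $\lambda_1,\dots,\lambda_k$ with sum 1 and $\lambda_1=\lambda_2$;
- finitely many generators, two of which are named $e$ and $J$;
- finitely many relations $f=hg$, including $g=eg$ and $g=ge$ for every generator $g$;
- finitely many constraints "$g$ fixes block $b$", where $g\ne e$.

A *model* is a set $\Omega$ of size $m$, partitioned into blocks $\Omega_b$ of size $\lambda_bm$, with a permutation of $\Omega$ for each generator and with $e$ the identity. The system is *solvable* if there are models with $m\to\infty$ in which:

- every relation holds at almost all points;
- $g$ fixes almost all points of $\Omega_b$, for each constraint "$g$ fixes block $b$";
- $J$ maps almost all of $\Omega_1$ into $\Omega_2$.

**Theorem 3.** *From a block system one can compute a BIC instance with $\mu_{ij}\in\{0,\frac12,1\}$ and a positive rational tuple $r$. The instance does not depend on the weights. If the system is solvable, then linear codes approach $r$. If $r\in\mathcal C$, then the system is solvable.*

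### A. The Instance

A *string* is a group of $k$ messages, called its blocks, of lengths $\lambda_1m,\dots,\lambda_km$. Its bit positions are called *slots*.

There are three *base* strings $X_1,X_2,X_3$, and $X_{-i}$ denotes the two other than $X_i$. There is a *derived* string for each generator $g$ and pair $i<j$, and one for each relation. Their intended values are
$$L_g^{ij}(\omega)=X_i(\omega)\oplus X_j(g\omega),\qquad L_{f=hg}(\omega)=X_1(\omega)\oplus X_2(g\omega)\oplus X_3(hg\omega).\tag{1}$$
The actual messages are independent, and (1) will describe the kernel of the encoder. A derived string *involves* the base strings that appear in its formula.

*Core users.* For each derived string $L$ and each $X_i$ that it involves, the instance contains a copy $L^{(i)}$. One of these copies is designated and is written simply as $L$. The base strings and all the copies form the *core* $W$. Let $N$ be the number of core strings.

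For each $i$, arrange $X_i$ and all the copies $L^{(i)}$ in a cycle. The users who want the blocks of a string in this cycle know the preceding string and $X_{-i}$. They know nothing else of the core.

*Probe users.* Each remaining user is a *probe* and wants a message of its own. That message is known to all other users. A probe $u$ holds $s_um$ core bits on average and is assigned a budget $c_u<3$. Its message has
$$(3+s_u-c_u)\,m\tag{2}$$
bits. There are three kinds of probes.

- One probe knows nothing of the core and has $c_u=0$.
- For each derived string, one probe knows exactly its copies and has $c_u=1$.
- For each *test* $(A,B\mid Q)$ listed below, one probe knows $Q$, holds each bit of $A$ and $B$ with probability $\frac12$, and knows nothing else of the core. Its budget is given by $c_um=|Q|+\frac34|A|$, where $|\cdot|$ is length in bits.

The tests are as follows.

- **(T1)** $(X_i,L\mid X_{-i})$, for each derived string $L$ that involves $X_i$.
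- **(T2)** $(L_g^{12},L_{f=hg}\mid X_3)$, $(L_h^{23},L_{f=hg}\mid X_1)$ and $(L_f^{13},L_{f=hg}\mid X_2)$, for each relation $f=hg$.
- **(T3)** (block $b$ of $L_g^{12}$, block $b$ of $L_e^{12}\mid\emptyset$), for each constraint "$g$ fixes block $b$".
- **(T4)** (block 1 of $L_J^{12}$, block 1 of $L_e^{12}\mid X_2$) and (block 1 of $L_J^{12}$, block 2 of $L_e^{12}\mid X_1$).

The tuple $r$ lists the message lengths divided by $Nm$.

*Remark 3.* The encoding (1) adapts the Dowling-type constructions of [7], [9]. Auxiliary users that force alignment appear in [14]. The passage between a broadcast code and its kernel is the duality of [15].

### B. Proof of Achievability

Take models of a solvable system. Let $\mathcal K\subset\mathbb F_2^{Nm}$ be the set of core values in which every copy satisfies (1). It is a subspace of dimension $3m$. Let $z$ be the syndrome of $W$ with respect to $\mathcal K$, which has $(N-3)m$ bits. The sender broadcasts $Nm+o(m)$ random linear combinations of $z$ and the probe messages.

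A core user knows all probe messages, so it recovers $z$. In $\mathcal K$, any string of the $i$-th cycle together with $X_{-i}$ determines the whole codeword. Hence $z$ and the user's side information determine its message.

Now consider a probe $u$. With high probability, its known core bits have rank at most $c_um+o(m)$ as linear forms on $\mathcal K$. This is immediate for the first two kinds of probes. In a test, almost all bits of $A$ and $B$ split into pairs that are equal modulo $Q$, and each pair is seen with probability $\frac34$.

The codewords that vanish on the known bits therefore form a space of dimension at least $(3-c_u)m-o(m)$. So the probe's uncertainty about $z$ has dimension at most
$$(N-s_u)m-(3-c_u)m+o(m).$$
Adding (2) gives $Nm+o(m)$ unknowns, which the broadcast resolves with high probability. Fixing a good choice of the combinations completes the proof. ∎

## V. Outer Bound

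We now prove the converse part of Theorem 3. We first state the key lemma, then prove it, and finally apply it to the instance.

All statements concern sequences with $m\to\infty$. For a set $S$ of slots, $A[S]=(S,A_S)$ denotes the erased string together with its pattern. We often use the following consequence of Fano's inequality: if two strings over a fixed alphabet differ in $o(m)$ places on average, then each has entropy $o(m)$ given the other.

### A. The Key Lemma

**Definition 2 (Reader).** A *signed map* $\pi$ assigns to each slot $j$ of $B$ a slot $\hat\pi(j)$ of $A$ and a sign. For a set $S$ of slots of $A$, let $\pi(S)$ consist of the positive $j$ with $\hat\pi(j)\in S$ and the negative $j$ with $\hat\pi(j)\notin S$.

A *reader of $B$ from $A$ given $Q$* is a random signed map, possibly dependent on the data, such that
$$H\big(B[\pi(S)]\ \big|\ A[S],Q\big)=o(m)\tag{3}$$
when $S$ is uniform and independent of everything else. It is *injective* or *bijective* if $\hat\pi$ always is.

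**Lemma 4.** *Let $A$ and $B$ be random $m$-bit strings and let $Q$ be a random variable. Let $S$ and $T$ be random sets, independent of each other and of the data, that contain each slot independently with probabilities $p$ and $q$. Put*
$$\varphi(p,q)=\tfrac1m H(A_S,B_T\mid S,T,Q).$$
*Suppose that $H(A|Q)$ and $H(B|Q)$ are at least $m-o(m)$, and that $\varphi(\frac12,\frac12)\le\frac34+o(1)$. Then $B$ has a bijective reader from $A$ given $Q$.*

*Remark 4.* The dependence on the data cannot be avoided. A code may choose its permutation from a short hash of the messages without affecting any rate. The next lemma shows that this dependence does no harm.

**Lemma 5.**

(a) *If $\pi$ is an injective reader of $B$ from $A$ given $Q$, and $\pi'$ is a reader of $C$ from $B$ given $Q'$, then $S\mapsto\pi'(\pi(S))$ is a reader of $C$ from $A$ given $(Q,Q')$.*

(b) *Let $A$ and $B$ have $m$ bits, with $H(B|Q)\ge m-o(m)$. Let $\pi$ be a reader of $B$, and $\pi'$ a reader of a substring of $B$, both from $A$ given $Q$. Then $\hat\pi$ and $\hat\pi'$ differ on $o(m)$ slots of the substring on average.*

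*Proof.* (a) By injectivity, $\pi(S)$ is uniform and independent of the data and of both readers. So (3) applies to $\pi'$ with this set, and we add the two entropies.

(b) Let $d$ be the expected number of disagreements, and let $U=\pi(S)\cup\pi'(S)$. Then $\mathbb E|U|\ge m/2+d/4$. Describe $B$ by giving $A_S$, then $B[U]$, and then the remaining bits. This shows that
$$H(B|Q)\le \tfrac m2+o(m)+(m-\mathbb E|U|)\le m-\tfrac d4+o(m).\qquad∎$$

### B. Proof of Lemma 4

Write bits as $\pm1$. Let $\chi_i(S)$ equal $1$ if $i\in S$ and $-1$ otherwise. We use the FKN theorem [13] in the following form: if a $\pm1$-valued function of a uniform set $S$ has squared $L^2$ distance $\varepsilon$ from the span of the $\chi_i$, then it has squared distance at most $C\varepsilon$ from some $\pm\chi_i$. Here $C$ is an absolute constant.

*Step 1: A sample of $A$ predicts individual bits of $B$.* The standard derivative formula for erasure channels gives
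$$m\,\partial_q\varphi(p,q)=\sum_jH\big(B_j\mid A[S],B[T\setminus\{j\}],Q\big).\tag{4}$$
This is nonincreasing in $q$. Hence $\varphi$ is concave in $q$, and likewise in $p$. This concavity is the content of the key lemma of [1].

Let $\delta>0$ bound the normalized error terms in the hypotheses, with $\delta\to0$. The function $\varphi(p,q)-(p+q-pq)+\delta$ is concave in each argument and nonnegative at the four corners, so it is nonnegative everywhere. At the center it is at most $2\delta$.

A nonnegative concave function on $[0,1]$ is at most twice its value at $\frac12$. Applying this in each argument bounds our function by $8\delta$. Thus $\varphi(p,q)-\varphi(p,0)\le q(1-p)+8\delta$, and concavity gives
$$\partial_q\varphi(p,q)\le1-p+8\delta/q .$$

Fix $q=\sqrt\delta$ and put $Q'=(Q,B[T])$. Revealing a sparse sample in this way is the pinning device of [16]. Since $H(B[T])=o(m)$, both $H(A|Q')$ and $H(B|Q')$ are still $m-o(m)$.

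For every set $S$, define
$$u_j(S)=\mathbb E[B_j\mid A_S,Q'].$$
Let $\langle\cdot\rangle$ denote expectation over all randomness and over a uniform slot $j$. Let $v(p)=\langle u_j(S)^2\rangle$ when $S$ has density $p$. A bit with mean $u$ has entropy at least $1-u^2$, so (4) yields
$$v(p)\ge p-o(1).\tag{5}$$

*Step 2: Predictions from complementary samples are nearly orthogonal.* From now on $S$ is uniform, and $R$ is a uniform subset of $S$. Thus $R$ has density $\frac14$. We claim that
$$\langle u_j(S)u_j(S^c)\rangle=o(1),\qquad\langle u_j(R)u_j(S^c)\rangle=o(1).\tag{6}$$

Draw $B'$ from the conditional law of $B$ given $(A[S^c],Q')$, using fresh randomness. Replacing $u_j(S^c)$ by $B'_j$ changes neither average. We have $H(B'|S,Q')=m-o(m)$, and
$$I(B';A_S\mid S,Q')\le I(A_{S^c};A_S\mid S,Q')\le m-H(A|Q')=o(m).$$
Hence $\sum_j\big(1-H(B'_j\mid A[S],Q')\big)=o(m)$. By Pinsker's inequality,
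$$\big\langle\mathbb E[B'_j\mid A[S],Q']^2\big\rangle=o(1).$$
Conditioning further on $R$ does not change this conditional mean. The Cauchy–Schwarz inequality now gives (6).

*Step 3: One slot decides whether $B_j$ is predicted.* Fix $j$ and the values of $A$, $B$ and $Q'$. Regard
$$F(S)=B_ju_j(S),\qquad G(S)=F(S)-F(S^c),\qquad D(S)=1-F(S)-F(S^c)$$
as functions of $S$. The tower property gives $\langle F(S)\rangle=\langle F(S)^2\rangle=v(\frac12)$. By (6),
$$\langle D^2\rangle=1-2v(\tfrac12)+o(1),\qquad\langle G^2\rangle=2v(\tfrac12)+o(1).$$
Together with (5), this shows that $\langle D^2\rangle=o(1)$ and $\langle G^2\rangle=1+o(1)$.

Since $F\le1$, we have $|G|\le1+|D|$. So $y=\min(|G|,1)$ is within $|D|$ of $|G|$, and $\langle(1-y)^2\rangle\le\langle1-y^2\rangle=o(1)$. Therefore, with $\operatorname{sgn}0=1$,
$$\langle(G-\operatorname{sgn}G)^2\rangle=o(1).\tag{7}$$

Next put $v=v(\frac14)$. The tower property gives
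$$\langle F(R)\rangle=\langle F(R)^2\rangle=\langle F(S)F(R)\rangle=v.$$
The function $G$ has mean zero in $S$. By (6), it follows that $\langle G(S)(F(R)-v)\rangle=v+o(1)$, while $\langle(F(R)-v)^2\rangle=v(1-v)$.

Let $\tilde G(R)$ be the average of $G(S)$ over $S$ given $R$. By Cauchy–Schwarz and $v\ge\frac14-o(1)$,
$$\langle\tilde G(R)^2\rangle\ge\frac{(v-o(1))^2}{v(1-v)}\ge\frac13-o(1).\tag{8}$$

The variable $\mathbb E[\chi_i|R]$ equals $1$ with probability $\frac14$ and $-\frac13$ otherwise. It has mean zero and second moment $\frac13$. Hence, if $\Phi_d$ is the Fourier weight of $G$ at degree $d$,
$$\mathbb E_R\,\tilde G(R)^2=\sum_{d\ge1}3^{-d}\Phi_d\le\frac13\,\mathbb E_SG^2-\frac29\sum_{d\ge2}\Phi_d .$$
Comparison with (8) gives $\langle\sum_{d\ge2}\Phi_d\rangle=o(1)$.

By (7) and the FKN theorem, $G$ is within $o(1)$ in mean square of a function $\pm\chi_i$. The slot $i$ and the sign depend on $j$ and on $(A,B,Q')$, but not on $S$. They define a signed map $\pi$.

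Since $F=(1+G-D)/2$, we obtain
$$\big\langle\big(u_j(S)-B_j\mathbf 1\{j\in\pi(S)\}\big)^2\big\rangle=o(1).$$
Rounding each $u_j(S)$ to $\{-1,0,1\}$ therefore recovers $B[\pi(S)]$ from $(A[S],Q')$ with $o(m)$ expected errors. Because $H(B[T])=o(m)$, the map $\pi$ satisfies (3).

*Step 4: The reader is almost bijective.* Let $V$ be the image of $\hat\pi$. We first show that $V$ has a short description.

Since $\pi(S^c)=\pi(S)^c$, the set $\pi(S)$ is nearly determined by either half of $A$. Precisely,
$$H(\pi(S)|S,Q)\le H(\pi(S)|A[S],Q)+H(\pi(S)|A[S^c],Q)+I(A_S;A_{S^c}|S,Q)=o(m).$$
Let $\pi'$ be a conditionally independent copy of $\pi$ given $(S,\pi(S),Q)$. Then $\pi'(S)=\pi(S)$, and $S$ is independent of $(\pi',Q)$. Hence
$$I(\pi,S;\pi'|Q)=I(\pi;\pi'|S,Q)\le H(\pi(S)|S,Q)=o(m).$$
It follows that $I(\pi;\pi'|Q)=o(m)$ and $H(S|\pi,\pi',Q)\ge m-o(m)$.

Form a graph on the slots of $A$ by joining $\hat\pi(j)$ to $\hat\pi'(j)$ whenever the two differ. Given $\pi$ and $\pi'$, the equation $\pi(S)=\pi'(S)$ leaves $S$ at most one free bit per component. So the expected number of non-isolated vertices is $o(m)$. The images of $\hat\pi$ and $\hat\pi'$ differ only at such vertices. Thus
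$$H(V|Q)\le H(V|\pi')+I(\pi;\pi'|Q)=o(m).$$

Now let $S'=S\,\triangle\,V$. This set is also uniform and independent of the data and $\pi$, so (3) holds for it. Moreover $\pi(S')=\pi(S)^c$, so $B[\pi(S)]$ and $B[\pi(S')]$ together give all of $B$. Both $S$ and $S'$ lie in $S\cup V$. Therefore
$$m-o(m)\le H(B|Q)\le H(V|Q)+\mathbb E|S\cup V|+o(m)=\frac{m+\mathbb E|V|}{2}+o(m).$$
Hence $\mathbb E|V|=m-o(m)$. Changing $\hat\pi$ on $m-|V|$ slots makes it bijective and preserves (3). ∎

### C. Proof of the Converse in Theorem 3

Suppose that $r\in\mathcal C$. After freezing surplus message bits at suitable values, we obtain codes with the message lengths of Section IV-A, with $n=Nm+o(m)$, and with vanishing error. Let $Q_0$ consist of $x$ and all probe messages.

*Entropy constraints.* Let $\phi_u$ be the core side information of probe $u$. In this paragraph its erasure pattern is always conditioned on. Fano's inequality and (2) give
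$$n\ge(3+s_u-c_u)m+I(x;W\mid\phi_u,\text{probe messages})-o(m).$$
The mutual information equals $(N-s_u)m-H(W|\phi_u,Q_0)$. Hence
$$H(W\mid\phi_u,Q_0)\ge(3-c_u)m-o(m).\tag{9}$$

Fano's inequality along the three cycles gives $H(W|X_1,X_2,X_3,Q_0)=o(m)$. Thus $H(W|Q_0)\le3m+o(m)$, and (9) yields
$$H(\phi_u\mid Q_0)\le c_um+o(m).\tag{10}$$

For the probe that knows nothing, (9) says that $H(W|Q_0)\ge3m-o(m)$. Hence $H(X_i|X_{-i},Q_0)\ge m-o(m)$. Following the $i$-th cycle back to $X_i$ gives the same bound for every copy $L^{(i)}$.

By (10), the copies of a string have joint entropy at most $m+o(m)$ given $Q_0$. So each copy determines the others up to entropy $o(m)$. Consequently,
$$H(L\mid X_{-i},Q_0)\ge m-o(m)\quad\text{whenever $L$ involves $X_i$.}\tag{11}$$

*Readers.* By (10) and (11), each test $(A,B\mid Q)$ satisfies the hypotheses of Lemma 4, with conditioning $(Q,Q_0)$ and length $|A|=\Theta(m)$. Choose a bijective reader for every test. The tests (T1) give bijections $\sigma_{L,i}$ from the slots of $L$ to those of $X_i$.

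Consider any other test $(A,B\mid Q)$, with $A$ a part of $L$ and $B$ a part of $L'$. Let $\beta$ be the slot map of its reader. Suppose that $L$ and $L'$ both involve $X_i$, and that $Q\subseteq X_{-i}$.

Restrict the reader of $L$ from $X_i$ to $A$, and compose it with the reader of the test. By Lemma 5(a), the result reads $B$ from $X_i$ given $(X_{-i},Q_0)$. By Lemma 5(b) and (11),
$$\sigma_{L',i}\approx\sigma_{L,i}\circ\beta\quad\text{on the slots of }B,\tag{12}$$
where $\approx$ means equality outside $o(m)$ slots on average. There are finitely many such statements, so we may fix one outcome of the randomness in which all of them hold with $o(m)$ exceptions.

*A model.* For $L=L_g^{ij}$, put $g_{ij}=\sigma_{L,j}\sigma_{L,i}^{-1}$. This is a bijection from the slots of $X_i$ to those of $X_j$.

In a test (T2) with $L'=L_{f=hg}$, equation (12) holds with the same $\beta$ for both indices $i<j$ outside $Q$. So $g_{12}$, $h_{23}$ and $f_{13}$ each agree almost everywhere with the corresponding map $\sigma_{L',j}\sigma_{L',i}^{-1}$. Thus
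$$f_{13}\approx h_{23}\,g_{12}\quad\text{for every relation }f=hg.$$
In particular, $g_{13}\approx e_{23}g_{12}\approx g_{23}e_{12}$ for every generator $g$.

Let $\Omega$ be the set of slots of $X_1$, and put $\bar g=e_{12}^{-1}g_{12}$. Then $\bar e$ is the identity. For a relation $f=hg$,
$$e_{23}e_{12}\bar f\approx f_{13}\approx h_{23}e_{12}\bar g\approx e_{23}e_{12}\bar h\bar g,$$
so $\bar f\approx\bar h\bar g$.

Let $\Omega_b$ be the image of block $b$ under $\sigma_{L_e^{12},1}$. For a test (T3), equation (12) with $i=1,2$ gives $g_{12}\approx e_{12}$ on $\Omega_b$. So $\bar g$ fixes almost all of $\Omega_b$.

Finally, let $L=L_J^{12}$. The tests (T4) show that $\sigma_{L,1}$ maps block 1 almost onto $\Omega_1$, and that $\sigma_{L,2}$ maps it almost onto $e_{12}\Omega_2$. Hence $\bar J$ maps almost all of $\Omega_1$ into $\Omega_2$. The system is solvable. ∎

## VI. A Single Instance for All Machines

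It remains to find one block system whose solvability, as a function of the weights, encodes the halting problem. We work in a more flexible language, a variant of the subgroup tests of [4].

**Definition 3 (Clause system).** A clause system has finitely many generators, including $J$, and finitely many clauses. A *clause* is a list of words in the generators and their inverses, with a rational threshold $\theta\in(0,1]$. Thresholds equal 1 unless stated otherwise.

A *model* is a finite set with a permutation for each generator, where $J$ is an involution without fixed points. A clause *holds* at a point if one of its words fixes that point. The system is *solvable* if, along some sequence of models, each clause holds at a fraction at least $\theta-o(1)$ of the points.

By passing to conjunctive normal form, we may impose any condition built with "and" and "or" from statements that a word fixes the point.

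**Lemma 6.** *From a Turing machine $M$ one can compute a clause system $\mathcal T_M$, with all thresholds 1, that is solvable if and only if $M$ halts. If $M$ halts, there is a model in which all clauses hold everywhere and all generators commute with $J$.*

This is a restatement of the main result of [4], [5]. The Appendix derives it from the theorem of [5].

**Lemma 7.** *There are clause systems $\mathcal U_\ell$, for $\ell\ge2$, that differ only in three thresholds, equal to $1/\ell$, $1-1/\ell^2$ and $1/\ell$. From $M$ one can compute an $\ell$ such that $\mathcal U_\ell$ is solvable if and only if $M$ halts.*

**Lemma 8.** *From a clause system one can compute a block system that is solvable if and only if the clause system is. The values of the thresholds below 1 affect only the weights.*

### A. Proof of Lemma 7

The system $\mathcal U_\ell$ forces a description of $\mathcal T_M$ to appear along the orbits of one generator, and then checks that description.

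*Labels.* Impose the clause $(\sigma,J\sigma)$ on a generator $\sigma$. Almost every point $\omega$ then carries a bit, which is 0 if $\sigma\omega=\omega$ and 1 if $\sigma\omega=J\omega$. Almost always $\omega$ and $J\omega$ carry the same bit, and every $J$-invariant assignment of bits arises in this way.

For any word $w$, each value of the bit at $w\omega$ is expressed by a word fixing $\omega$. We may therefore give the points labels from a finite set and impose arbitrary local rules on them. One label generator is named $\kappa$, and a point is *marked* if $\kappa$ fixes it.

*Programs.* Let $J,g_1,\dots,g_d$ be the generators of $\mathcal T_M$. Add the one-word clauses $g_i^{-1}\kappa g_i$, and substitute $g_i=s^{-i}ts^i$ throughout.

The *program* of $M$ lists the resulting clauses. Each word is spelled in order of application with the *letters* $s^{\pm1},t^{\pm1},J,\kappa$, and is followed by the symbol "?". Each clause is followed by "!".

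Fix an enumeration of Turing machines. For $\ell\ge2$, define a two-track sequence $P_\ell$ of period $\ell^2$.

- The first track has # at multiples of $\ell^2$, a star at the other multiples of $\ell$, and dots elsewhere.
- The second track repeats, padded with blanks, the program of the machine whose index is the exponent of 2 in $\ell$. If that program has length $\ell^2$ or more, the track is blank.

Given $M$, we can compute an $\ell>d$ for which $P_\ell$ carries the program of $M$.

Let $\mathcal X$ consist of all shifts of all the $P_\ell$, together with all sequences that have at most one non-dot on the first track. This set is defined by a decidable list of forbidden words: a word with two consecutive non-dots at distance $\ell$ is forbidden unless $\ell\ge2$ and the word occurs in $P_\ell$.

We use the following theorem of Durand, Romashchenko and Shen [17] and of Aubrun and Sablik [18]. *If $\mathcal X$ is the set of bi-infinite sequences avoiding a recursively enumerable list of words, then there is a finite set of Wang tiles, each carrying a symbol, such that in every tiling of the plane the symbols are constant along columns, and the rows of tilings spell exactly the sequences of $\mathcal X$.*

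*The system.* The generators are $J,a,b,s,t,h$ and the label generators. The label of a point consists of a tile, the bit of $\kappa$, and a *flag* bit. The *instruction* at a point is the second-track symbol of its tile. We impose these rules at $\omega$.

- **(U1)** $a$ commutes with $b,s,t,J$ and $\kappa$.
- **(U2)** The tile at $\omega$ matches the tile at $a\omega$ horizontally and the tile at $b\omega$ vertically.
- **(U3)** If the instruction is a letter $\gamma$, then $ha\omega=a\gamma h\omega$. Otherwise $ha\omega=a\omega$.
- **(U4)** The flag at $a\omega$ may be on in only two cases: the instruction at $\omega$ is "?" and $h\omega=\omega$; or the flag at $\omega$ is on and the instruction is neither "!" nor blank.
- **(U5)** If $\omega$ is marked and its instruction is "!", then its flag is on.

We also require a non-dot at a fraction at least $1/\ell$ of the points, the absence of # at a fraction at least $1-1/\ell^2$, and a mark at a fraction at least $1/\ell$. We encode the tiles so that each of these three properties is a single label bit. Each requirement is then one clause.

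*If $M$ halts, then $\mathcal U_\ell$ is solvable.* Let $\Omega$ be the exact model from Lemma 6. Take the set $\Omega\times\mathbb Z_\ell\times\mathbb Z_R^2$, where $R$ is a large multiple of $\ell^2$.

Let $J$ act on $\Omega$, and let $s$ add 1 in $\mathbb Z_\ell$. Let $t$ act as $g_i$ on layer $i$ for $1\le i\le d$, and trivially on the other layers. Mark layer 0. Then $s^{-i}ts^i$ acts on the marked points as $g_i$.

Let $a$ and $b$ be the two shifts of $\mathbb Z_R^2$. Copy the tiles from an $R\times R$ square of a tiling whose rows spell $P_\ell$. Over each column, let $h$ be the product of the letters read since the last non-letter. Turn the flag on once a completed word of the current clause fixes the point.

All labels are $J$-invariant, and the three thresholds are met. All rules hold except (U2) along the seams of the torus, which contain a fraction $O(1/R)$ of the points.

*If $\mathcal U_\ell$ is solvable, then $M$ halts.* The *row* of $\omega$ is the sequence of tile symbols at the points $a^y\omega$, $y\in\mathbb Z$. By (U1) and (U2), almost every point is the center of a correctly tiled square of any fixed size. By compactness, every fixed window of its row then occurs in $\mathcal X$. So along a subsequence, the law of the row of a random point converges to a shift-invariant measure on $\mathcal X$.

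Let $\xi$ equal $1/j$ on the shifts of $P_j$, and 0 on the rest of $\mathcal X$. Sequences with exactly one non-dot have measure zero. The thresholds therefore give
$$\mathbb E\,\xi\ge1/\ell,\qquad\mathbb E\,\xi^2\le1/\ell^2 .$$
Hence $\xi=1/\ell$ almost surely. (Fixing an integer through an extreme point of a convex set is a device familiar from [19].) Thus almost every point has the whole program of $M$, preceded by a blank, within a bounded distance along its row.

Write $h_y=a^{-y}ha^y$. By (U1) and (U3), for almost all $\omega$ and bounded $y$, we have $h_{y+1}\omega=\gamma h_y\omega$ when position $y$ holds a letter $\gamma$, and $h_{y+1}\omega=\omega$ otherwise. So at the "?" following a word, $h$ fixes $a^y\omega$ exactly when that word fixes $\omega$.

Marks are preserved by $a$. Rules (U4) and (U5) then imply that every clause of the program holds at almost every marked point.

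The marked points form a fraction at least $1/\ell-o(1)$ of the model. They are almost invariant under $J$, and under each $g_i$ because of the added clauses. Restrict these permutations to the marked points and repair them on a vanishing fraction. This shows that $\mathcal T_M$ is solvable, so $M$ halts. ∎

### B. Proof of Lemma 8

By repeating words, assume that every clause $c$ has the same number $k$ of words $w_{c,1},\dots,w_{c,k}$.

Before normalization, take parts $Y_1,\dots,Y_k$ of weight 1. The part $Y_1$ is the union of blocks 1 and 2, each of weight $\frac12$, and every other part is a single block. For each clause with $\theta_c<1$, add a block $Z_c$ of weight $1-\theta_c$. When $\theta_c=1$, set $Z_c=\emptyset$.

Introduce a new generator $\tau_c$ for each clause, and require the following.

- The original generators fix every block outside $Y_1$, and $J^2$ fixes every block.
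- The word $\tau_c^{-1}w_{c,i}\tau_c$ fixes $Y_i$, for every $c$ and $i$.
- The word $\tau_c^{-1}w_{c,1}\tau_c$ fixes $Z_{c'}$, for every $c'\ne c$.

Naming the identity, all inverses and all partial products by further generators puts this in the form of Definition 1.

Suppose that the clause system is solvable. Take enough disjoint copies of a model to make the block sizes integers. Place it on $Y_1$ with $J$ exchanging blocks 1 and 2, and extend the generators by the identity.

Let $\tau_c^{-1}$ send each point of $Y_1$ at which $c$ holds into a part $Y_i$ such that $w_{c,i}$ fixes that point. There is room, since $|Y_i|=|Y_1|$. Send the other points of $Y_1$ into $Z_c$, where all but a vanishing fraction of $Y_1$ fit. Fill the remaining places with the points outside $Y_1$, which are fixed by every word $w_{c,i}$. This solves the block system.

Conversely, in models of the block system, clause $c$ holds at almost all points outside $\tau_cZ_c$. The part $Y_1$ is almost invariant under the original generators. On it, $J$ is almost an involution exchanging the two halves. Restricting to $Y_1$ and repairing a vanishing fraction of the points gives models in which $c$ fails on a fraction at most $1-\theta_c+o(1)$. ∎

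### C. Proof of Theorem 1 and Corollary 2

Apply Lemma 8 and Theorem 3 to $\mathcal U_\ell$. The resulting BIC instance does not depend on $\ell$, and only the rate tuple does. Lemma 7 now gives Theorem 1.

For part (a) of the corollary, an enumeration of the rational tuples outside $\mathcal C$ would enumerate the non-halting machines, which is impossible. A computable list of outer bounds describing $\mathcal C$ would give such an enumeration. So would an approximation algorithm.

For the volume, consider any finite encoder with message lengths $m_i$ and output length $n$. Repeating it and appending Slepian–Wolf bin indices approaches the tuple
$$\frac{(m_1,\dots,m_K)}{n+\sum_iH(w_i\mid x,\text{ side information of User }i)}.$$
By Fano's inequality these tuples are dense in $\mathcal C$. So we can compute an increasing sequence of rational polytopes $P\subseteq\mathcal C$ that converges to $\mathcal C$.

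Suppose that $y\in\mathcal C$ is at distance $\varepsilon$ from $P$, and put $\theta=\varepsilon/(2\sqrt K)$. Then $(1-\theta)y+\theta\mathcal C$ lies in $\mathcal C\setminus P$. Its volume is at least $\theta^K/K!$, because $\mathcal C$ contains the time-sharing simplex. If the volume of $\mathcal C$ were computable, we could therefore tell when $P$ is within $\varepsilon$ of $\mathcal C$. This would make $\mathcal C$ computable.

For part (b), write $r(M)=(k_1,\dots,k_K)/k_0$ with positive integers $k_i$. Split $w_i$ into $k_i$ equal messages, each wanted by its own user. Each new user has the side information statistics of User $i$ and knows no part of $w_i$.

The new instance has symmetric capacity at least $1/k_0$ exactly when $r(M)\in\mathcal C$. An approximation algorithm would eventually certify every case in which the capacity is smaller. This would again enumerate the non-halting machines.

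The same arguments apply to linear codes, using linear binning, because Theorem 1 provides linear codes in the halting case. ∎

## VII. Blind Index Coding in Wireless Erasure Networks

One motivation for BIC in [1] was the multiple-unicast problem in the wireless erasure networks of Dana et al. [20]. In that model each node sends one bit per time step. Its neighbors hear the bit through independent erasure links without interference, and the destinations know where erasures occurred. The multicast capacity has a cut-set formula [20]. For multiple unicasts, no computable formula exists.

**Theorem 9.** *No algorithm approximates to arbitrary accuracy the symmetric multiple-unicast capacity of two-hop wireless erasure networks, even when every link has erasure probability $0$ or $\frac12$.*

*Proof.* Start from the split instance in the proof of Corollary 2(b). Create one source and one destination per message, together with $k_0$ relays. Every source reaches every relay without loss, and every relay reaches every destination without loss. For $j\ne i$ with $\mu_{ij}<1$, source $j$ also reaches destination $i$ with erasure probability $\mu_{ij}$.

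If $M$ halts, the sources send their messages uncoded, and the relays share the BIC codeword one block later. This approaches symmetric rate 1.

Conversely, suppose that rates tending to 1 are achievable. We may take the encoders to be deterministic. The words sent by the sources are then independent, each has entropy within $o(m)$ of its length, and each can be reconstructed by its destination.

Treat these words as the messages, and the relay transmissions as $x$. Section V-C uses uniformity of the messages only to derive (9), where an entropy deficit of $o(m)$ has no effect. Hence $M$ halts.

So the capacity is below 1 exactly when $M$ does not halt, and we conclude as in Corollary 2(b). ∎

## VIII. Concluding Remarks

We have shown that the general capacity problem posed in [1] has no computable solution, even for one fixed instance. The cause is the mechanism that makes hybrid coding useful. A blind sender gains by pairing individual bits, and with enough users these pairings can be made to satisfy arbitrary systems of equations.

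Our instance is large, and we have not estimated its size. We do not know the smallest number of users for which the capacity region is uncomputable, and the proof says nothing about three users. It also does not rule out approximation within a constant factor.

Finally, the argument does not extend to classic index coding. When every $\mu_{ij}$ is 0 or 1, no user sees individual bits, and arbitrary invertible matrices can take the place of permutations. Whether the capacity is computable in that case is a natural next question.

## Appendix: Proof of Lemma 6

The argument follows the reduction in [4].

A *game* has a finite question set, a distribution $\nu$ on pairs of questions, an answer set $\mathbb F_2^{\Lambda_x}$ for each question $x$, and a predicate that accepts or rejects each $(x,y,\alpha,\beta)$. A *strategy* assigns to each question a projective measurement $\{P^x_\alpha\}$ on a common finite-dimensional space. Its value is
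$$\sum_{x,y}\nu(x,y)\sum_{(\alpha,\beta)\text{ accepted}}\operatorname{tr}(P^x_\alpha P^y_\beta),$$
where the trace is normalized.

We use the following part of [5, Theorem 1.1]. *From $M$ one can compute a game with these properties.*

- *If $M$ does not halt, every strategy has value at most $\frac12$.*
- *If $M$ halts, there is a finite set with a fixed-point-free involution $J$ and, for each $x$, commuting involutions $\sigma_{x,1},\dots,\sigma_{x,\Lambda_x}$ that commute with $J$. The involutions of $x$ and $y$ commute whenever $\nu(x,y)>0$. On the space of $J$-odd functions, the following projections form a strategy of value 1:*
$$P^x_\alpha=\prod_i\frac{1+(-1)^{\alpha_i}\sigma_{x,i}}2.\tag{13}$$

*The system.* The generators of $\mathcal T_M$ are $J$ and the $\sigma_{x,i}$. Each involution and commutation relation above is a one-word clause.

For a pair with $\nu(x,y)>0$, let $\Gamma=\mathbb F_2^{\Lambda_x}\times\mathbb F_2^{\Lambda_y}\times\langle J\rangle$, with its elements written as words in the generators. Answer pairs $(\alpha,\beta)$ correspond to the characters of $\Gamma$ that equal $-1$ at $J$. Call a subgroup *winning* if every answer pair whose character is trivial on it is accepted. We require that some winning subgroup fix the point. This is an "or" of "ands", so it is expressible by clauses.

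Consider an orbit of $\Gamma$ on which $J$ acts freely. The $J$-odd functions on it decompose into exactly those characters that equal $-1$ at $J$ and are trivial on the stabilizer. So $P^x_\alpha P^y_\beta$ vanishes on the orbit for all rejected pairs if and only if the stabilizer is winning. Any subgroup that contains a winning subgroup is winning.

*If $M$ halts*, the strategy of value 1 therefore gives a model in which all clauses hold everywhere.

*If $\mathcal T_M$ is solvable*, fix a question $x$. When the relations among $J$ and the $\sigma_{x,i}$ hold within a suitable bounded distance of a point, they hold on its whole orbit under these generators. This is the case for almost all points. On the other orbits, redefine the $\sigma_{x,i}$ to be the identity. After doing this for every $x$, formula (13) defines a strategy.

For each pair with $\nu(x,y)>0$, almost all points lie in true $\Gamma$-orbits on which nothing was changed and whose stabilizers are winning. These orbits contribute nothing to the probability of rejection, and the remaining points contribute $o(1)$. The value thus tends to 1, so $M$ halts. ∎
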